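\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{asm}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Many-Server Networks with Random Service Rates:\\ Optimal Staffing Below the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study networks with several customer classes and $n$ exponential servers, where each server draws its vector of service rates from a density attached to its pool. We show that square-root staffing is not the right law for these networks. Under complete resource pooling, and for every demand mix but one, the critical amount of spare capacity is of order $n^{3/7}$ without preemption and $n^{1/3}$ with preemption. With abandonment, these are also the exact orders of the optimal long-run queue length at critical load. The lower bounds hold for all policies. Without abandonment, we determine how the optimal queue length scales with the spare capacity; the non-preemptive exponent jumps twice. At spare capacity $\beta n^{1/3}$ we prove that the optimal queue length divided by $n^{2/3}$ converges, and we identify the limit through a one-dimensional Bellman equation.
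\end{abstract}

\section{Introduction}

The square-root staffing rule says that a system with $n$ servers should carry spare capacity of order $\sqrt n$. Since the work of Halfin and Whitt~\cite{HW} it has set the scale for most of the theory of large service systems. With one customer class the rule survives individual differences between servers: Atar~\cite{At08} and B\"uke and Qin~\cite{BQ} obtain diffusion limits on the scale $\sqrt n$ when the service rates are i.i.d. B\"uke and Qin close their paper by asking for a theory of networks in which the rates within each pool are random, and for the effect of this variability on staffing and routing. We take up these questions and find that in a network the variability changes the scale itself.

Let $b$ be the spare capacity of the realized set of servers, and let $J$ be the least long-run mean queue length that any policy can achieve. Put $\ell_*=n^{3/7}$ if services cannot be interrupted and $\ell_*=n^{1/3}$ if they can. When customers abandon, Theorem~\ref{thm:aband} shows that $J\ge c\ell_*$ if $b\le c\ell_*$, that $J=O(\ell_*)$ if $b\ge0$, and that $J=o(\ell_*)$ if $b/\ell_*\to\infty$. The least combined cost of spare capacity and waiting is therefore of exact order $\ell_*$. It follows that under the Halfin--Whitt scaling of~\cite{At08,BQ}, optimal control removes all queueing of order $\sqrt n$ except that forced by a shortfall of realized capacity (Corollary~\ref{cor:HW}).

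When customers do not abandon, Theorem~\ref{thm:phase} finds three phases. Without preemption, $J$ behaves like $n/b$ for $b$ below $n^{1/3}$, and like $\sqrt n\,b^{-1/6}$ between $n^{1/3}$ and $n^{3/7}$. Beyond $n^{3/7}$ it vanishes. At the first transition the queue collapses from $n^{2/3}$ to about $n^{4/9}$. Theorem~\ref{thm:cube} gives the exact limit of $n^{-2/3}J$ in this cube-root regime, with non-preemptive policies that approach it.

The mechanism is as follows. The optimal static allocation cuts through a continuum of servers, so many servers are almost equally valuable to two classes, and reassigning $h$ of them wastes only about $h^2/n$ units of capacity. These marginal servers have different speeds. Exchanging the classes of a fast and a slow one changes the total service rate but not the number of servers given to each class. Such exchanges can cancel random fluctuations. A controller that reacts within time $\tau$ leaves fluctuations of size $\sqrt{n\tau}$. It wastes capacity $\tau^{-1}$ with preemption, and $\tau^{-3}$ if it must wait for services to end. Equating fluctuation and waste gives the two exponents.

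Throughout, the controller knows the rates and may leave servers idle. At the scale $n^{3/7}$ we determine orders of magnitude but not the limiting constant.

\subsection{Notation}

We write $\one=(1,\dots,1)$, $\e_i$ for the unit vectors, $z^\perp$ for the hyperplane orthogonal to $z$, and $x^\pm=\max\{\pm x,0\}$. Positive constants $c,C,C_p$ do not depend on $n$, on time or on the policy, and may change from line to line.

We use two standard inequalities. Let $N$ be a compensated sum of bounded jumps with total intensity $a(s)$, and let $f$ be deterministic. The Burkholder--Rosenthal inequality~\cite{Bur} gives, for $p\ge2$,
\begin{equation}\label{eq:BR}
\Big\|\sup_{t\le t_1}\Big|\int_{t_0}^t f\,dN\Big|\Big\|_p\le C_p\Big(\|f\|_{L^2[t_0,t_1]}\sup_{t_0\le s\le t_1}\|a(s)\|_{p/2}^{1/2}+\sup|f|\Big),
\end{equation}
also conditionally on the past at $t_0$. Next, let $\mu_1,\mu_2,\dots\in\R^m$ be i.i.d.\ with law $F$. The Vapnik--Chervonenkis inequality~\cite{VC} and the Borel--Cantelli lemma give, almost surely for large $n$,
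\begin{equation}\label{eq:VC}
\big|\#\{k\le n:\mu_k\in A\}-nF(A)\big|\le C\sqrt{n\log n},
\end{equation}
simultaneously for all intersections $A$ of a fixed number of open or closed half-spaces.

\section{Related Literature}

Square-root staffing is justified economically by Borst, Mandelbaum and Reiman~\cite{BMR}, and Garnett, Mandelbaum and Reiman~\cite{GMR} extend it to impatient customers. Armony~\cite{Arm} treats one class and several pools. Individually random rates are studied in~\cite{At08,BQ}, and later for strategic servers~\cite{BRP} and for load balancing~\cite{BMT}. In all of these a server is described by a single rate. B\"uke, Mukhopadhyay and Tekin~\cite{BMT} note that rates depending on both the server and the job may need a different description.

For networks with identical servers in each pool, we borrow the static planning problem and complete resource pooling from Harrison and L\'opez~\cite{HL}. Atar~\cite{At05} and Arapostathis and Pang~\cite{AP} solve discounted and long-run control problems for tree networks, and Hmedi, Arapostathis and Pang~\cite{HAP} study their safety staffing. These results are all on the scale $\sqrt n$.

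The closest work is that on null controllability by Atar, Mandelbaum and Shaikhet~\cite{AMS} and Atar and Shaikhet~\cite{AS}. They show that some critically loaded networks with finitely many server types can avoid queues on a finite time interval by rearranging customers in service. The idea of such rearrangements is theirs. As Shaikhet~\cite{Sh} points out, the finite horizon is essential there, because the rearrangements use up capacity. Our results concern the long run, where that loss has to be paid for. They rest on the quadratic cost of moving a threshold through a continuous distribution, an effect familiar from random knapsack problems~\cite{Lue}.

\section{Dynamics of the System Processes}

There are $m$ customer classes. Server $k$ serves class $i$ in an exponential time with rate $\mu_{ki}$, and class $i$ is a \emph{skill} of server $k$ if $\mu_{ki}>0$.

\begin{asm}\label{asm:F}
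The vectors $\mu_k=(\mu_{k1},\dots,\mu_{km})$ are i.i.d., and their law $F$ is a finite mixture of pool laws. Each pool has a fixed nonempty set of skills. Its rates for these skills have a continuous, strictly positive density on a compact box in the open positive orthant.
\end{asm}

All nonzero rates thus lie in an interval $[\mu_-,\mu_+]$ with $\mu_->0$. The $n$th system has servers $1,\dots,n$ and starts empty. Class $i$ arrives as a Poisson process with rate $\lambda_i^n$, which may depend on the service rates. A waiting class $i$ customer abandons at rate $\gamma_i$. Either all $\gamma_i$ are positive or all are zero. Except in Corollary~\ref{cor:HW}, we condition on the service rates, and statements hold for almost every sequence of rates and all large $n$.

A \emph{policy} determines the queue lengths $Q_i(t)$ and the indicators $B_{ki}(t)$ that server $k$ is serving class $i$. These are right-continuous, piecewise constant, and adapted to a filtration $(\F_t)$ that may contain extra randomness. In this filtration, arrivals, completions and abandonments have intensities $\lambda^n_i$, $\mu_{ki}B_{ki}(t-)$ and $\gamma_iQ_i(t-)$, and no common jumps. A server serves at most one customer at a time, and only within its skills. The policy is \emph{non-preemptive} if $B_{ki}$ falls to zero only at a completion by server $k$. Put
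\[
\Psi_i=\sum_kB_{ki},\qquad r_i=\sum_k\mu_{ki}B_{ki},\qquad X_i=Q_i+\Psi_i,\qquad Q_\Sigma=\sum_iQ_i .
\]
Then
\begin{equation}\label{eq:X}
X_i(t)=M_i(t)+\int_0^t\big(\lambda^n_i-r_i(s)-\gamma_iQ_i(s)\big)ds,
\end{equation}
where $M$ is the compensated sum of the jumps of $X$. If $\gamma=0$, its total jump intensity is at most $Cn$. If $\gamma>0$, every customer leaves at a rate bounded below, so the population is dominated by an $M/M/\infty$ queue and the intensity has $L^p$ norm at most $C_pn$.

The \emph{cost} of a policy is $\limsup_{t\to\infty}t^{-1}\int_0^t\E Q_\Sigma(s)\,ds$. Let $J_{\rm P}$ be its infimum over all policies, and $J_{\rm NP}\ge J_{\rm P}$ its infimum over non-preemptive policies.

\subsection{The Static Allocation}

Given prices $y\in\R_+^m$, the value of a server to class $i$ is $y_i\mu_i$. The next assumption expresses critical loading and complete resource pooling.

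\begin{asm}\label{asm:CRP}
We have $\lambda^n/n\to\lambda\in(0,\infty)^m$. There is $y^*\in(0,\infty)^m$ with $y^*\cdot\lambda=1$ such that assigning each server to its most valuable class exactly meets demand:
\[
\lambda_i=\int\mu_i\,1\{y_i^*\mu_i=\max_ly_l^*\mu_l\}\,dF,\qquad 1\le i\le m.
\]
The graph that joins each pool to the classes receiving a positive fraction of it is connected.
\end{asm}

\begin{asm}\label{asm:gen}
The vector $y^*$ is not a multiple of $\one$.
\end{asm}

For a single pool with all skills, Assumption~\ref{asm:CRP} holds at every positive $\lambda$ on the outer boundary of the capacity region. Indeed, a supporting price vector with $y^*_i=0$ would force $\lambda_i=0$. Assumption~\ref{asm:gen} requires $m\ge2$ and excludes just one demand vector, the one at which every server works on the class for which it is fastest. All three assumptions are in force from now on.

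The \emph{spare capacity} $b=b^n$ is the largest number for which there are $x_{ki}\ge0$ with $\sum_ix_{ki}\le1$ and $\sum_k\mu_{ki}x_{ki}\ge(1+b/n)\lambda_i^n$. It counts surplus servers, and any value $b=o(n)$ can be obtained by scaling $\lambda^n$. By linear programming duality,
\begin{equation}\label{eq:dual}
n+b=\min\Big\{\sum_{k\le n}\max_iy_i\mu_{ki}:\ y\ge0,\ y\cdot\lambda^n=n\Big\}.
\end{equation}
Let $y=y^n$ be a minimizer. Put $\delta=\lambda^n/n$, so that $y\cdot\delta=1$, and $\gamma^*=\max_i\gamma_iy_i$. The \emph{value} of server $k$ is $v_k=\max_iy_i\mu_{ki}$, and its \emph{regret} in class $i$ is $v_k-y_i\mu_{ki}$. Its \emph{gap} is the second smallest regret among its skills, or $\infty$ if it has one skill.

A \emph{labelling} $\alpha$ assigns to each server $k$ a skill $\alpha_k$. Let $\Psi_i[\alpha]$ be the number of servers with label $i$, and $r_i[\alpha]$ the sum of their class $i$ rates. Let $\dist(\alpha,\alpha')$ count the servers on which two labellings differ. The \emph{tie graph} joins classes $i$ and $j$ if some interior point of the box of a pool satisfies $y_i^*\mu_i=y_j^*\mu_j>y_l^*\mu_l$ for all other $l$.

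\begin{lemma}\label{lem:static}
The tie graph is connected and $y^n\to y^*$. There is a labelling $\alpha^0$ with zero regrets such that $r[\alpha^0]=\lambda^n+b\delta+O(1)$. For $x\ge n^{-2/5}$, at most $Cnx$ servers have gap at most $x$.
\end{lemma}

\begin{proof}
Within one box, the regions where two given classes are most valuable can be joined by a segment that crosses only two-way ties. Connectedness then follows from Assumption~\ref{asm:CRP}.

Let $\bar v(y)=\int\max_iy_i\mu_i\,dF$. The assignment in Assumption~\ref{asm:CRP} shows that $\bar v(y)\ge y\cdot\lambda$, with equality at $y^*$. If equality holds at $y$, that assignment maximizes $y_i\mu_i$ almost everywhere. By continuity, $y_i/y_i^*=y_j/y_j^*$ on every edge of the tie graph. Hence $y^*$ is the unique minimizer of $\bar v$ on $\{y\ge0:y\cdot\lambda=1\}$. The convex functions $n^{-1}\sum_k\max_iy_i\mu_{ki}$ converge to $\bar v$ uniformly on compact sets, so $y^n\to y^*$.

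In particular $y^n>0$. By complementary slackness, an optimal $x$ uses every server fully, uses only pairs with zero regret, and meets the rate constraints with equality. A vertex of the set of such $x$ has at most $n+m$ positive entries, so it splits at most $m$ servers. Rounding it gives $\alpha^0$. Finally, the rate vectors with gap at most $x$ lie in a bounded number of slabs of measure at most $Cx$, and \eqref{eq:VC} applies.
\end{proof}

We call $\alpha^0_k$ the \emph{home class} of server $k$, and write
\[
r^0=r[\alpha^0],\qquad\Psi^0=\Psi[\alpha^0],\qquad\Gamma[\alpha]=(r[\alpha]-r^0,\ \Psi[\alpha]-\Psi^0).
\]
The next lemma says that rates and head counts can be adjusted independently, at a quadratic cost.

\begin{lemma}\label{lem:moves}
Let $n^{-2/5}\le x\le n^{-1/4}$. For each $\omega=(\rho,\psi)\in y^\perp\times\one^\perp$ there is a labelling $\alpha\{\omega\}$, measurable in $\omega$, that differs from $\alpha^0$ only on servers with gap greater than $x$ and satisfies
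\[
\dist(\alpha\{\omega\},\alpha^0)\le C(|\omega|+1),\qquad
\big|\Gamma[\alpha\{\omega\}]-\omega\big|\le C\big(|\omega|^2/n+x|\omega|+1\big).
\]
\end{lemma}

\begin{proof}
If $|\omega|>c_0n$, for a small constant $c_0$, take $\alpha^0$. Otherwise fix a spanning tree of the tie graph. For each edge $\{i,j\}$ choose an interior tie point and a slightly larger multiple of it. Surround them by small cubes, called slow and fast. We take all cubes disjoint, and so small that in both cubes the other classes have regret at least $c$, and all values in the fast cube exceed those in the slow cube by at least $c$.

In each cube, list the servers with home $i$ and gap greater than $x$ in increasing order of gap. Do the same for home $j$. The density is bounded below, so by \eqref{eq:VC} the $h$th server on each list has gap at most $C(x+h/n)$ for $h\le cn$. To \emph{move} $h\ge0$ in a cube is to relabel the first $h$ servers of the $i$-list to $j$. To move $h<0$ is to relabel the first $|h|$ servers of the $j$-list to $i$. This changes $\Psi[\cdot]$ by $h(\e_j-\e_i)$ and $r[\cdot]$ by
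\[
\Phi(h)\,(\e_j/y_j-\e_i/y_i)+O\big(|h|(x+|h|/n)\big),
\]
where $\Phi(h)$ is the sum of the values of the moved servers, taken with the sign of $h$.

Over the edges of the tree, the vectors $\e_j-\e_i$ form a basis of $\one^\perp$ and the vectors $\e_j/y_j-\e_i/y_i$ form a basis of $y^\perp$. Let $h_0$ be the coordinate of $\psi$ on an edge, rounded to an integer, and let $h_1$ be the coordinate of $\rho$. The function $h\mapsto\Phi_{\rm slow}(h)+\Phi_{\rm fast}(h_0-h)$ is $O(|h_0|)$ at zero, and decreases in steps between $c$ and $C$. It is therefore within $C$ of $h_1$ for some $|h|\le C(|\omega|+1)$. Move $h$ in the slow cube and $h_0-h$ in the fast cube, and do this for every edge.
\end{proof}

\subsection{Analysis of the Lost Capacity}

Under any policy, define the \emph{lost capacity} $G(t)=n+b-y\cdot r(t)$. It is the sum of the regrets of the busy servers and the values of the idle ones. Let $I(t)$ be the number of idle servers, and $H(t)\ge I(t)$ the number of servers not serving their home class. Then $I\le CG$. Lemma~\ref{lem:static} gives $H\le Cnx+G/x$ for $n^{-2/5}\le x\le c$. Optimizing over $x$,
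\begin{equation}\label{eq:H}
H\le C\big(\sqrt{nG}+n^{3/5}\big),\qquad |r-r^0|\le CH,\qquad |X-\Psi^0|\le C(Q_\Sigma+H).
\end{equation}
By \eqref{eq:X}, the \emph{workload} $W=y\cdot(X-\Psi^0)$ satisfies
\begin{equation}\label{eq:W}
dW=y\cdot dM+\Big(G-b-\sum_i\gamma_iy_iQ_i\Big)dt .
\end{equation}

Consider a policy with cost $J<\infty$. There are times $t_j\to\infty$ along which $\E Q_\Sigma(t_j)$ is bounded. Let $\av f$ be a fixed Banach limit of $t_j^{-1}\int_0^{t_j}\E f(s)\,ds$. This average is linear and positive, and it is invariant under time shifts of bounded processes. Every time shift of $Q_\Sigma$ has average at most $J$. Since $\E W(t_j)/t_j\to0$,
\begin{equation}\label{eq:balance}
0\le\av G=b+\sum_i\gamma_iy_i\av{Q_i}\le b+\gamma^*J .
\end{equation}

\begin{lemma}\label{lem:lower}
Let a policy have cost $J<\infty$, and let $1\le\ell\le n$.
\begin{enumerate}
\item[(a)] If $|b|+\gamma^*J\le\ell$, then $J\ge cn/\ell-C(\sqrt{n\ell}+n^{3/5})$.
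\item[(b)] If the policy is non-preemptive, $b+\gamma^*J\le\ell$ and $\ell\ge n^{1/5}$, then $J\ge c\sqrt n\,\ell^{-1/6}-C\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the integral of a deterministic function with values $\pm1$ against $y\cdot M$ or $\one\cdot M$, over an interval of length $\tau\ge c/n$. The arrivals alone give $\E S^2\ge cn\tau$, and \eqref{eq:BR} gives $\E S^4\le C(n\tau)^2$. By H\"older's inequality,
\begin{equation}\label{eq:noise}
\E|S|\ge c\sqrt{n\tau}.
\end{equation}
In both parts $\av G\le\ell$, and so $\av H\le C(\sqrt{n\ell}+n^{3/5})$.

(a) Apply \eqref{eq:W} on $[s,s+\tau]$, take absolute values and average over $s$. By \eqref{eq:H} and \eqref{eq:noise},
\[
c\sqrt{n\tau}\le C(J+\av H)+2\ell\tau .
\]
Take $\tau=c_1n/\ell^2$ with $c_1$ small.

(b) Let $N=\one\cdot X-n=Q_\Sigma-I$ and $r_\Sigma=\one\cdot r$. By \eqref{eq:X}, for $\tau\le1$,
\begin{equation}\label{eq:second}
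N(s+2\tau)-2N(s+\tau)+N(s)=S-\int_s^{s+\tau}\big(r_\Sigma(t+\tau)-r_\Sigma(t)\big)dt+O\Big(\int_s^{s+2\tau}Q_\Sigma\,dt\Big),
\end{equation}
with $S$ as in \eqref{eq:noise}. Let $K(t)$ count the jumps in $(0,t]$ of all $B_{ki}$ with $i\ne\alpha_k^0$. Without preemption, each downward jump is a completion by a server working away from home. Upward jumps exceed downward jumps by at most $n$. Hence
\[
\E K(t)\le2\mu_+\int_0^t\E H\,ds+n .
\]
If a server works at different rates at times $t$ and $t+\tau$, then it is idle at one of these times or it contributes to $K$ in between. Therefore
\[
\av{|r_\Sigma(\cdot+\tau)-r_\Sigma|}\le\mu_+\big(2\av I+2\mu_+\tau\av H\big)\le C\big(\ell+\tau\sqrt{n\ell}\big).
\]
Averaging \eqref{eq:second} now gives $c\sqrt{n\tau}\le C(J+\ell)+C\tau^2\sqrt{n\ell}$. Take $\tau=c_1\ell^{-1/3}$ with $c_1$ small.
\end{proof}

\begin{remark}
Assumption~\ref{asm:gen} cannot be dropped. If $y^n$ is a multiple of $\one$, as it always is for $m=1$, then $|W|\le C(Q_\Sigma+I)$. The proof of (a) then gives $J\ge cn/\ell-C\ell$, and with \eqref{eq:balance} this yields $b^++J\ge c\sqrt n$. This is the square-root law.
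\end{remark}

\section{Noise-Cancelling Policies}

\subsection{Labels and Related Martingales}

Our policies maintain a labelling $\alpha(t)$, with $\alpha(0)=\alpha^0$. The servers with label $i$ serve only class $i$, and none of them idles while that class waits. Put $Z=X-\Psi[\alpha]$. Then $Q_i=Z_i^+$, exactly $Z_i^-$ servers with label $i$ are idle, and
\begin{equation}\label{eq:label}
dX_i=dM_i+\big(\lambda_i^n-r_i[\alpha]+R_i-\gamma_iZ_i^+\big)dt,\qquad \mu_-Z_i^-\le R_i\le\mu_+Z_i^-,
\end{equation}
where $R_i$ is the total rate of those idle servers.

With preemption the labels can be changed at will. Without it, we let each server \emph{review} its label at rate $\nu=\mu_-$. A completion of class $i$ by server $k$ is a review with probability $\nu/\mu_{ki}$, and an idle server reviews on an independent exponential clock. At a review at time $t$, server $k$ adopts the label $\alpha_k^*(t)$, where $\alpha^*$ is a predictable \emph{target}. No service is interrupted.

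Let $\Phi[\alpha]$ be a constant plus a sum of bounded functions of the individual labels. Then $\Phi[\alpha(t)]$ has drift $\nu(\Phi[\alpha^*]-\Phi[\alpha])$. For any continuously differentiable process $z$, it follows that
\begin{equation}\label{eq:track}
\begin{split}
\Phi[\alpha(t)]-z(t)={}&e^{-\nu(t-t_0)}\big(\Phi[\alpha(t_0)]-z(t_0)\big)+\int_{t_0}^te^{-\nu(t-s)}dM^\Phi(s)\\
&+\int_{t_0}^t\nu e^{-\nu(t-s)}\big(\Phi[\alpha^*(s)]-z(s)-z'(s)/\nu\big)ds .
\end{split}
\end{equation}
Here $M^\Phi$ is a compensated sum of bounded jumps with intensity $\nu\dist(\alpha,\alpha^*)\le\nu n$.

The targets are built from the observable martingale $M$. Fix a smooth probability density $\chi$ supported in $(0,1)$. Put $\chi_\tau(s)=\chi(s/\tau)/\tau$ and $\bar\chi_\tau(s)=\int_s^\infty\chi_\tau$, and define
\begin{equation}\label{eq:filter}
\xi_\tau(t)=\int_0^t\chi_\tau(t-s)\,dM(s),\qquad Y_\tau(t)=\int_0^t\bar\chi_\tau(t-s)\,dM(s).
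\end{equation}
Then $M(t)=Y_\tau(t)+\int_0^t\xi_\tau\,ds$. For $\tau\ge1/n$, \eqref{eq:BR} gives
\begin{equation}\label{eq:sizes}
\|Y_\tau(t)\|_p\le C_p\sqrt{n\tau},\qquad\|\xi_\tau(t)\|_p\le C_p\sqrt{n/\tau},\qquad\|\xi_\tau'(t)\|_p\le C_p\sqrt{n/\tau^3}.
\end{equation}
If $\gamma=0$, these bounds also hold conditionally on any $\F_s$ with $s\le t-\tau$.

In the next lemma $T=n^{1/3}$ and $t\ge3T$. If $\gamma=0$, the norm $\|\cdot\|_p$ is conditional on $\F_{t-3T}$. In the non-preemptive case let $n^{1/3}\le\ell\le n^{3/7}$ and $\hat\ell=\sqrt n\,\ell^{-1/6}$. In the preemptive case let $\ell=\hat\ell=n^{1/3}$. In both cases $\ell\le\hat\ell$, with equality at $\ell=\ell_*$.

\begin{lemma}\label{lem:decomp}
Let $\delta'$ be a bounded vector with $y\cdot\delta'=1$ and $|b(\delta'-\delta)|\le Cn^{2/3}$. There is a policy under which $Z=Y+U$, where $U$ is absolutely continuous and
\begin{equation}\label{eq:U}
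U_i'=-b\delta_i'+\varepsilon_i+R_i-\gamma_iZ_i^+,\qquad\|Y(t)\|_p\le C_p\hat\ell,\qquad\|\varepsilon(t)\|_p\le C_p\ell .
\end{equation}
\end{lemma}

\begin{proof}
By Assumption~\ref{asm:gen} there is $a\in\one^\perp$ with $y\cdot a=1$ and $|a|\le C$. Let $\tau=\ell^{-1/3}$ in the non-preemptive case and $\tau=n^{-1/3}$ in the preemptive case. Define
\[
\rho=\xi_\tau-(y\cdot\xi_\tau)a+b(\delta'-\delta)\in y^\perp,\qquad\psi=\big(y\cdot(Y_T-Y_\tau)\big)a\in\one^\perp,\qquad\omega=(\rho,\psi).
\]
Note that $\psi'=(y\cdot(\xi_\tau-\xi_T))a$, and that
\begin{equation}\label{eq:split}
M(t)=\psi(t)+Y_\tau(t)+\int_0^t\big(\rho-b(\delta'-\delta)+(y\cdot\xi_T)a\big)ds .
\end{equation}
We will choose the labels so that the error $\Delta=(\Delta^r,\Delta^\Psi)=\Gamma[\alpha]-\omega$ satisfies
\begin{equation}\label{eq:Delta}
\|\Delta(t)\|_p\le C_p\ell .
\end{equation}
Given this, substitute \eqref{eq:split} and $r^0=\lambda^n+b\delta+O(1)$ into \eqref{eq:label}. This yields \eqref{eq:U} with
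\[
Y=Y_\tau-\Delta^\Psi,\qquad\varepsilon=(y\cdot\xi_T)a-\Delta^r+O(1).
\]
The norm bounds follow from $\sqrt{n\tau}=\hat\ell$ and $\sqrt{n/T}=n^{1/3}$.

To obtain \eqref{eq:Delta} we use Lemma~\ref{lem:moves} with $x=n^{-2/5}$. Its error is then at most $C(|\omega|^2/n+n^{1/5})$.

In the preemptive case set $\alpha(t)=\alpha\{\omega(\lfloor nt\rfloor/n)\}$. By \eqref{eq:sizes}, $\|\omega\|_p\le C_pn^{2/3}$ and $\|\omega'\|_p\le C_pn$, which gives \eqref{eq:Delta}.

In the non-preemptive case use the target $\alpha^*=\alpha\{\omega+\omega'/\nu\}$. For $s\in[t-2T,t]$, \eqref{eq:sizes} gives $\|\omega(s)\|_p+\|\omega'(s)\|_p\le C_p\sqrt{n\ell}$. Hence
\[
\big\|\Gamma[\alpha^*(s)]-\omega(s)-\omega'(s)/\nu\big\|_p\le C_p\ell,\qquad\|\dist(\alpha^*(s),\alpha^0)\|_p\le C_p\sqrt{n\ell}.
\]
Apply \eqref{eq:track} with $\Phi=\dist(\cdot,\alpha^0)$, $z=0$ and $t_0=t-2T$, bounding the jump intensity by $\nu n$. This shows that $\|\dist(\alpha(s),\alpha^0)\|_p\le C_p\sqrt{n\ell}$ for $s\in[t-T,t]$. On that interval the jump intensity therefore has norm at most $C_p\sqrt{n\ell}$.

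Now apply \eqref{eq:track} with $\Phi=\Gamma$, $z=\omega$ and $t_0=t-T$. The first term is exponentially small, and the last has norm at most $C_p\ell$. The martingale term has norm at most $C_p(n\ell)^{1/4}$, which is at most $C_p\ell$ because $\ell\ge n^{1/3}$.
\end{proof}

\subsection{Systems with Abandonment}

\begin{thm}\label{thm:aband}
Suppose all $\gamma_i>0$. Let $(J,\ell_*)$ be either $(J_{\rm NP},n^{3/7})$ or $(J_{\rm P},n^{1/3})$.
\begin{enumerate}
\item[(i)] If $b\le c\ell_*$, then $J\ge c\ell_*$.
\item[(ii)] If $b\ge0$, then $J\le C_p\ell_*(1+b/\ell_*)^{-p}$ for every $p\ge1$.
\item[(iii)] If $-n^{2/3}\le b\le0$, then $|b|/\gamma^*\le J\le|b|/\gamma^*+C\ell_*$.
\end{enumerate}
In particular, $b+J\ge c\ell_*$ for all $b\ge0$, and $b+J\le C\ell_*$ for $0\le b\le\ell_*$.
\end{thm}

\begin{proof}
By \eqref{eq:balance}, every policy has cost at least $b^-/\gamma^*$. This is the lower bound in (iii).

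For (i), let $\ell=c_1\ell_*$ with $c_1$ small, and suppose $b\le\ell/2$. If $b<-\ell/2$, the bound just proved suffices. Otherwise, a policy with cost at most $\ell/(2\gamma^*)$ would satisfy the hypotheses of Lemma~\ref{lem:lower}. Part (a) in the preemptive case, or part (b) in the non-preemptive case, would then force its cost above $\ell/(2\gamma^*)$. So no such policy exists.

For the upper bounds use Lemma~\ref{lem:decomp} with $\ell=\ell_*$. We can write $R_i-\gamma_iZ_i^+=-h_i(t)Z_i$ with $c\le h_i(t)\le C$. Then
\[
U_i'=-h_iU_i-b\delta_i'+\varepsilon_i-h_iY_i .
\]
Solve this linear equation from time $3T$. If $b\delta_i'\ge0$, Minkowski's inequality gives, for all large $t$,
\begin{equation}\label{eq:Xi}
Z_i(t)\le-cb\delta_i'+\Xi_i(t),\qquad\|\Xi_i(t)\|_p\le C_p\ell_* .
\end{equation}
Taking $\delta'=\delta$ and applying Markov's inequality proves (ii).

For (iii), let $i^*$ maximize $\gamma_iy_i$ and take $\delta'=\e_{i^*}/y_{i^*}$. By \eqref{eq:Xi}, the other classes have mean queue length at most $C\ell_*$. For $i=i^*$, whenever $U_i\ge0$ we have $Z_i^-\le|Y|$ and $Z_i^+\ge U_i-|Y|$. Thus
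\[
(U_i^+)'\le-\gamma_iU_i^++|b|/y_i+|\varepsilon|+C|Y| ,
\]
and $\limsup_t\E Q_i(t)\le|b|/\gamma^*+C\ell_*$.
\end{proof}

If the number of servers is chosen before their rates are seen, as in~\cite{At08,BQ}, the spare capacity is random and of order $\sqrt n$. Its negative part is then the only source of queueing on that scale.

\begin{cor}\label{cor:HW}
Suppose all $\gamma_i>0$, and that $\lambda^n=n\lambda+\sqrt n\,\hat\lambda+o(\sqrt n)$ is deterministic. Then, as functions of the random rates, both $J_{\rm P}/\sqrt n$ and $J_{\rm NP}/\sqrt n$ converge in distribution to $B^-/\max_i\gamma_iy_i^*$. Here $B$ is normal with mean $-y^*\cdot\hat\lambda$ and variance ${\rm Var}(\max_iy_i^*\mu_{1i})$.
\end{cor}

\begin{proof}
Let $\mathbb G_n(y)=n^{-1/2}\sum_k(\max_iy_i\mu_{ki}-\bar v(y))$. The summands are uniformly Lipschitz in $y$, so $\mathbb G_n$ is asymptotically equicontinuous on compact sets~\cite[Example 19.7]{vdV}. We have
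\[
\sum_k\max_iy_i\mu_{ki}-y\cdot\lambda^n=n(\bar v(y)-y\cdot\lambda)+\sqrt n\big(\mathbb G_n(y)-y\cdot\hat\lambda+o(1)\big).
\]
The first term on the right is nonnegative and vanishes at multiples of $y^*$. Evaluate at $y^n$, and at the multiple of $y^*$ that is feasible in \eqref{eq:dual}. Both points converge to $y^*$, so $b/\sqrt n=\mathbb G_n(y^*)-y^*\cdot\hat\lambda+o_P(1)\Rightarrow B$. Now apply Theorem~\ref{thm:aband}.
\end{proof}

\subsection{Systems without Abandonment}

When $\gamma=0$, only spare capacity drains a queue. We use the following drift estimate.

\begin{lemma}\label{lem:drift}
Let $U$ be an adapted real process, equal to an absolutely continuous process minus a nondecreasing one. Suppose that $dU\le(D-\theta)\,dt$ on $\{U>u_0\}$, where $\theta>0$ is a constant and $D\ge0$ is adapted. Suppose also that $U$ and $D$ have locally bounded second moments, and that $\E[D(t)^2\mid\F_{t-T'}]\le\eta^2\le\theta^2/4$ for $t\ge T'$. Then
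\[
\limsup_{t\to\infty}\frac1t\int_0^t\E(U(s)-u_0)^+ds\le2T'\eta^2/\theta .
\]
\end{lemma}

\begin{proof}
Let $V=(U-u_0)^+$. Then $d(V^2)\le2V(D-\theta)\,dt$ and $V(t)\le V(t-T')+\int_{t-T'}^tD\,ds$. For $t\ge2T'$ this gives $\E[V(t)D(t)]\le\eta\,\E V(t-T')+T'\eta^2$. Integrating, $(\theta-\eta)\int_0^t\E V\,ds\le T'\eta^2t+O(1)$ as $t\to\infty$.
\end{proof}

\begin{thm}\label{thm:phase}
Suppose $\gamma=0$ and $b=n^{a+o(1)}$ with $0<a<1$. Then the optimal costs are as follows, where $n^{-\infty}$ means $O(n^{-q})$ for every $q$.
\[
\begin{array}{c|ccc}
 & a<1/3 & 1/3<a<3/7 & a>3/7\\ \hline
J_{\rm NP} & \Theta(n/b) & n^{1/2-a/6+o(1)} & n^{-\infty}\\
J_{\rm P} & \Theta(n/b) & n^{-\infty} & n^{-\infty}
\end{array}
\]
\end{thm}

\begin{proof}
The lower bounds are Lemma~\ref{lem:lower} with $\ell=b$.

Under the constant labelling $\alpha^0$, the drift of $(Z_i^+)^2$ is at most $-cbZ_i^++Cn$. This policy has cost at most $Cn/b$, which settles $a<1/3$.

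For the other cases use Lemma~\ref{lem:decomp} with $\delta'=\delta$, and apply Lemma~\ref{lem:drift} to each $U_i$ with $\theta=b\delta_i/2$ and $T'=3T$.

For $J_{\rm NP}$ with $1/3<a<3/7$, fix a small $\epsilon>0$ and take $\ell=bn^{-\epsilon}$ and $u_0=n^\epsilon\hat\ell$. On $\{U_i>u_0\}$ we have $Z_i^-\le(|Y|-u_0)^+$. So we may take
\[
D=(|\varepsilon|-\theta)^++\mu_+(|Y|-u_0)^+ .
\]
The bounds \eqref{eq:U} hold for all $p$, so $D$ has conditional $L^2$ norm $n^{-\infty}$. Since $Q_i\le|Y|+u_0+(U_i-u_0)^+$, the cost is at most $Cn^\epsilon\hat\ell$. Let $\epsilon\downarrow0$.

In the remaining cases $b\ge n^\epsilon\ell_*$ for some $\epsilon>0$. Take $\ell=\ell_*$ and $u_0=-\theta/(2\mu_+)$. On $\{U_i>u_0\}$ we have $Z_i^-\le|u_0|+|Y|$. So we may take $D=(|\varepsilon|+\mu_+|Y|-\theta/2)^+$, whose conditional norm is again $n^{-\infty}$. Finally, $Q_i\le(U_i-u_0)^++(|Y|-|u_0|)^+$.
\end{proof}

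\section{The Cube-Root Regime}

In this section $\gamma=0$ and $b/n^{1/3}\to\beta\in(0,\infty)$. The workload then moves on the scale $n^{2/3}$ over times of order $n^{1/3}$. Part of it can be stored among the customers in service, at a cost in capacity that we compute first.

\subsection{The Cost of Storing Workload}

For $i<j$, restrict $F$ to the rate vectors for which $i$ and $j$ are the two most valuable skills at prices $y^*$ and $|y_i^*\mu_i-y_j^*\mu_j|\le x$. Divide by $2x$ and let $x\downarrow0$. The weak limit $S_{ij}$ lives on the set where $i$ and $j$ tie as the most valuable classes. There, in the coordinates other than $\mu_i$, each pool contributes its weighted density divided by $y_i^*$. Define
\[
\sigma^2=2\sum_i(y_i^*)^2\lambda_i,\qquad
\kappa=\min_{p\in\R^m}\sum_{i<j}\int\big(y_i^*-y_j^*+p_i\mu_i-p_j\mu_j\big)^2dS_{ij}.
\]
Fix a minimizer $p$, and let $d_{ij}(\mu)$ be the expression in parentheses.

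We have $\kappa>0$. Otherwise, on each edge of the tie graph, $d_{ij}$ would vanish at a tie point and at its nearby multiples. That would force $y_i^*=y_j^*$ on every edge, contrary to Assumption~\ref{asm:gen}.

For $u\in\R$, let $\alpha^u$ give server $k$ the skill that maximizes
\begin{equation}\label{eq:tilt}
y_i\mu_{ki}+\frac{u}{\kappa n^{1/3}}\,(y_i+p_i\mu_{ki}),
\end{equation}
with ties resolved in favor of the home class when possible.

\begin{lemma}\label{lem:storage}
There is $\psi^*$ with $y^*\cdot\psi^*=1$ such that the following hold uniformly for $u,u'$ in a bounded set. The labelling $\alpha^u$ differs from $\alpha^0$ only on servers with gap at most $Cn^{-1/3}$, and
\begin{gather*}
\Psi[\alpha^u]-\Psi^0=n^{2/3}(u\psi^*+o(1)),\qquad r[\alpha^u]-r^0=o(n^{2/3}),\\
y\cdot(r^0-r[\alpha^u])=n^{1/3}\Big(\frac{u^2}{2\kappa}+o(1)\Big),\qquad\dist(\alpha^u,\alpha^{u'})\le n^{2/3}(C|u-u'|+o(1)).
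\end{gather*}
\end{lemma}

\begin{proof}
The claim about gaps is clear from \eqref{eq:tilt}. The servers on which $\alpha^u$ and $\alpha^{u'}$ differ lie in a bounded number of slabs of width $C|u-u'|n^{-1/3}$, so the last claim follows from \eqref{eq:VC}. Given these two claims, it suffices to prove the others for fixed $u$.

By \eqref{eq:VC}, only $o(n^{2/3})$ servers have zero gap or have three skills with regret $O(n^{-1/3})$. We may ignore them. For each server whose two most valuable skills are $i<j$, place mass $n^{-2/3}$ at $(\mu_k,z_k)$, where $z_k=n^{1/3}(y_i\mu_{ki}-y_j\mu_{kj})$. These measures converge vaguely to $S_{ij}(d\mu)\,dz$. Indeed, on a product of a box and an interval, \eqref{eq:VC} replaces the count by $n$ times an $F$-measure, with error $o(n^{2/3})$. The limit of that measure follows by substituting $z$ for $\mu_i$ and using dominated convergence.

In the limit, a server switches between $j$ and $i$ exactly when $z$ lies between $0$ and $-ud_{ij}(\mu)/\kappa$. Its regret is then $n^{-1/3}|z|$. The signed mass moved from $j$ to $i$ is therefore $(u/\kappa)d_{ij}\,dS_{ij}$. After scaling, the change in $\Psi$ tends to $u\psi^*$ and the change in $r$ tends to $u\rho^*$, where
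\[
\psi^*=\frac1\kappa\sum_{i<j}\int d_{ij}\,(\e_i-\e_j)\,dS_{ij},\qquad\rho^*=\frac1\kappa\sum_{i<j}\int d_{ij}\,(\mu_i\e_i-\mu_j\e_j)\,dS_{ij}.
\]
The scaled total regret tends to $\frac12(u/\kappa)^2\sum\int d_{ij}^2\,dS_{ij}=u^2/(2\kappa)$. The first-order condition for $p$ says that $\rho^*=0$. Hence $y^*\cdot\psi^*=y^*\cdot\psi^*+p\cdot\rho^*=1$.
\end{proof}

\subsection{The Bellman Equation}

Lemma~\ref{lem:storage} suggests a control problem. The scaled workload $w$ has variance $\sigma^2$ and drift $u^2/(2\kappa)-\beta$, where $u\le w$ is the amount stored. The running cost is the remainder $w-u$. For $f\ge0$ let
\[
\mathcal H(w,f)=\min_{u\le w}\Big\{\frac{fu^2}{2\kappa}+w-u\Big\},\qquad\text{attained at }u=\min\{w,\kappa/f\}.
\]
The Bellman equation for the derivative $f$ of the relative value function is
\begin{equation}\label{eq:HJB}
\frac{\sigma^2}2f'-\beta f+\mathcal H(w,f)=\vartheta .
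\end{equation}
It is linear where $wf\le\kappa$. The bounded solution of that linear equation is $\vartheta f^{\rm lin}$, where
\[
f^{\rm lin}(w)=\frac2{\sigma^2}\int_0^\infty\exp\Big(-\frac2{\sigma^2}\int_{w-v}^w\Big(\frac{z^2}{2\kappa}-\beta\Big)dz\Big)dv .
\]
This function is positive, increases on $(-\infty,0]$, and is $O(w^{-2})$ as $|w|\to\infty$. For $\vartheta>0$, let $f_\vartheta$ be the solution of \eqref{eq:HJB} that equals $\vartheta f^{\rm lin}$ on $(-\infty,0]$. It exists on $\R$ because $\mathcal H$ is Lipschitz in $f$, locally uniformly in $w$. By comparison, it is at least $\vartheta f^{\rm lin}$ and increases strictly with $\vartheta$. Define
\[
\Lambda(\beta)=\sup\{\vartheta>0:\ f_\vartheta\text{ is bounded}\}.
\]

\begin{lemma}\label{lem:ode}
We have $0<\Lambda(\beta)\le\sigma^2/(2\beta)$. For $\vartheta>\Lambda(\beta)$ there are functions $f$ and $u$ on $\R$ such that
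\begin{equation}\label{eq:super}
\frac{\sigma^2}2f'+\Big(\frac{u^2}{2\kappa}-\beta\Big)f+w-u\le\vartheta,\qquad u(w)\le w,\qquad u(0)=0 .
\end{equation}
The function $f$ is positive, nondecreasing and $C^1$, tends to $0$ at $-\infty$, and is affine with positive slope near $+\infty$. The function $u$ is bounded and Lipschitz on each half-line $[-K,\infty)$.
\end{lemma}

\begin{proof}
If $\vartheta\sup_wwf^{\rm lin}(w)\le\kappa$, then $f_\vartheta=\vartheta f^{\rm lin}$ is bounded. For $w\ge0$ we have $\mathcal H\le w$. So if $\vartheta\ge\sigma^2/(2\beta)$, then $f_\vartheta(w)\ge w/\beta$ for $w\ge0$. This proves the first claim.

For $w\ge0$, $\mathcal H$ is nondecreasing in $w$. Hence if $f_\vartheta'(w_0)\le0$ at some $w_0\ge0$, then $f_\vartheta\le f_\vartheta(w_0)$ from then on. An unbounded $f_\vartheta$ therefore increases to infinity, and its minimizer $u_\vartheta=\min\{w,\kappa/f_\vartheta\}$ tends to $0$ as $w\to\infty$.

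Take $\Lambda(\beta)<\vartheta'<\vartheta$. Using $u_{\vartheta'}$ as a trial point in $\mathcal H(w,f_\vartheta)$,
\[
\frac{\sigma^2}2(f_\vartheta-f_{\vartheta'})'\ge\Big(\beta-\frac{u_{\vartheta'}^2}{2\kappa}\Big)(f_\vartheta-f_{\vartheta'}).
\]
So $f_\vartheta$ grows exponentially, and there is $w_1>0$ with $f_\vartheta'(w_1)\big(\beta-u_\vartheta(w_1)^2/(2\kappa)\big)\ge1$. Let $(f,u)=(f_\vartheta,u_\vartheta)$ up to $w_1$. Beyond $w_1$, continue $f$ along its tangent and keep $u$ constant. The left side of the first inequality in \eqref{eq:super} equals $\vartheta$ up to $w_1$ and is nonincreasing afterwards.
\end{proof}

\subsection{Convergence of the Optimal Queue Length}

\begin{thm}\label{thm:cube}
If $\gamma=0$ and $b/n^{1/3}\to\beta\in(0,\infty)$, then
\[
\lim_{n\to\infty}\frac{J_{\rm P}}{n^{2/3}}=\lim_{n\to\infty}\frac{J_{\rm NP}}{n^{2/3}}=\frac{\Lambda(\beta)}{\max_iy_i^*}.
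\]
\end{thm}

\begin{proof}
Write $y_+=\max_iy_i$.

\emph{Lower bound.} The constant labelling has cost at most $Cn^{2/3}$, so it suffices to consider policies with cost $J\le Cn^{2/3}$. By \eqref{eq:H} and \eqref{eq:balance},
\begin{equation}\label{eq:apriori}
\av G=b,\qquad\av{H^2}\le Cn^{4/3},\qquad\av{|X-\Psi^0|}\le Cn^{2/3}.
\end{equation}
Fix $\vartheta<\Lambda(\beta)$. Let $f=f_\vartheta$, which is bounded, and put $u=\min\{w,\kappa/f\}$ and $q=fu/\kappa\le1$. Checking the two cases for $u$ shows that $\mathcal H(w,f)=qw-fu^2/(2\kappa)$. Let $g:\R\to[0,1]$ be a $C^1$ cutoff that equals $1$ on $[-K,K]$, vanishes outside $[-2K,2K]$, and has $|g'|\le2/K$. All these functions are evaluated at $\hat W=n^{-2/3}W$.

The jump variance rate of $W$ is $\sum_iy_i^2(\lambda_i^n+r_i)=\sigma^2n+o(n)+O(H)$. An antiderivative of $gf$ is bounded, so its drift averages to zero. Taylor's formula and \eqref{eq:W} then give
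\begin{equation}\label{eq:gen}
\Big\langle gf\,(n^{-1/3}G-\beta)+\frac{\sigma^2}2(gf)'\Big\rangle=o(1).
\end{equation}

Next, $\alpha^u$ maximizes \eqref{eq:tilt} for each server, and the maximum is positive for bounded $u$. So the sum of \eqref{eq:tilt} over the busy servers is at most its sum under $\alpha^u$. By Lemma~\ref{lem:storage}, uniformly on the support of $g$,
\[
-G+\frac u{\kappa n^{1/3}}\big(y\cdot(\Psi-\Psi^0)+p\cdot(r-r^0)\big)\le n^{1/3}\Big(\frac{u^2}{2\kappa}+o(1)\Big).
\]
Multiply by $gfn^{-1/3}$. Since $y\cdot(\Psi-\Psi^0)=W-y\cdot Q$ and $gq\,y\cdot Q\le y_+Q_\Sigma$, we obtain
\begin{equation}\label{eq:point}
n^{-2/3}y_+Q_\Sigma\ge g\,\mathcal H(\hat W,f)-gf\,n^{-1/3}G+n^{-2/3}gq\,p\cdot(r-r^0)-o(1).
\end{equation}

We claim that $\av{gq\,(r-r^0)}=o(n^{2/3})$. We may replace $r^0$ by $\lambda^n$. Average over windows $[s,s+\tau]$ with $\tau$ fixed, and freeze $gq$ at time $s$. By \eqref{eq:X},
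\[
\E\Big[(gq)(\hat W(s))\int_s^{s+\tau}(r-\lambda^n)\,dt\Big]=\E\big[(gq)(\hat W(s))\,(X(s)-X(s+\tau))\big].
\]
So the frozen term contributes at most $Cn^{2/3}/\tau$. For $t\le\tau$, \eqref{eq:W} gives $\av{|\hat W(\cdot+t)-\hat W|}\le n^{-2/3}(C\sqrt{n\tau}+2b\tau)\to0$. The function $gq$ is bounded and Lipschitz, and $\av{|r-\lambda^n|^2}\le Cn^{4/3}$. By the Cauchy--Schwarz inequality, the error from freezing is $o(n^{2/3})$. Letting $\tau\to\infty$ proves the claim.

Now average \eqref{eq:point} and use \eqref{eq:gen} and \eqref{eq:HJB}:
\[
n^{-2/3}y_+J\ge\Big\langle\vartheta g+\frac{\sigma^2}2g'f\Big\rangle-o(1)\ge\vartheta-C/K-o(1).
\]
The last step uses $\av{|\hat W|}\le C$ and the boundedness of $f$, so this $C$ does not depend on $K$. Let $n\to\infty$, then $K\to\infty$, then $\vartheta\uparrow\Lambda(\beta)$.

\medskip
\emph{Upper bound: the policy.} Fix $\vartheta>\Lambda(\beta)$, the functions $f,u$ of Lemma~\ref{lem:ode}, and a small $\eta>0$. Choose $K>0$ with $f(-K)\le\eta$. Constants may now depend on these choices. The controller computes a virtual workload $w(t)\ge-K$ from
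\[
w(t)=n^{-2/3}y\cdot M(t)+n^{-1/3}\int_0^t\Big(\frac{u(w(s))^2}{2\kappa}-\beta+\eta\Big)ds+L(t),
\]
where $L$ is the nondecreasing process that reflects $w$ at $-K$. Write $u_t=u(w(t))$. Let $i^*$ maximize $y_i$, put $\psi=\psi^*/(y\cdot\psi^*)$, and define
\[
\tilde Q=n^{2/3}(w-u_t)\,\e_{i^*}/y_+\ge0,\qquad\tilde X=n^{2/3}u_t\psi+\tilde Q .
\]
Then $y\cdot\tilde X=n^{2/3}w$. Put $N=M-\tilde X$. Apply the filters \eqref{eq:filter} with $\tau=1$ to $N-(y\cdot N)\delta$ in place of $M$, and call the results $\rho$ and $\tilde Y$. Thus $\rho\in y^\perp$ and
\begin{equation}\label{eq:split2}
M(t)=\tilde X(t)+\tilde Y(t)+\int_0^t\rho\,ds+(y\cdot N(t))\,\delta .
\end{equation}

We next define labellings $\alpha^{u,\rho}$ for bounded $u$ and $\rho\in y^\perp$. By Lemma~\ref{lem:storage},
\[
r[\alpha^u]-r^0=\rho_u-n^{1/3}\Big(\frac{u^2}{2\kappa}+o(1)\Big)\delta,\qquad\rho_u\in y^\perp,\quad|\rho_u|=o(n^{2/3}).
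\]
Starting from $\alpha^u$, make the moves of Lemma~\ref{lem:moves} for $\omega=(\rho-\rho_u,0)$. Take $x=Cn^{-1/3}$ there, with $C$ so large that these moves involve only servers that $\alpha^u$ leaves at home. The resulting labelling $\alpha^{u,\rho}$ satisfies
\begin{gather}
\dist(\alpha^{u,\rho},\alpha^u)\le o(n^{2/3})+C|\rho|,\label{eq:d2}\\
\Big|r[\alpha^{u,\rho}]-r^0-\rho+n^{1/3}\frac{u^2}{2\kappa}\,\delta\Big|\le o(n^{1/3})+C\big(n^{-1/3}|\rho|+|\rho|^2/n\big).\label{eq:r2}
\end{gather}
We use the non-preemptive review policy with target $\alpha^*(t)=\alpha^{u_{t-},\,\rho(t)+\rho'(t)/\nu}$.

\medskip
\emph{Upper bound: tracking.} Let $T=n^{1/10}$, fix $t\ge3T$, and take all norms conditionally on $\F_{t-3T}$. Let $\zeta$ denote any random variable with $\|\zeta\|_p\le C_pn^{11/20}$ for all $p$. Terms written $o(\cdot)$ are deterministic.

By \eqref{eq:BR} and the Lipschitz property of reflection, the oscillations of $M$, $n^{2/3}w$ and $N$ on $[t-3T,t]$ are bounded by $\zeta$. Integration by parts then bounds $\rho$, $\rho'$ and $\tilde Y$ by $\zeta$ on $[t-2T,t]$.

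Let $\bar\alpha=\alpha^{u_{t-3T}}$. Lemma~\ref{lem:storage} and \eqref{eq:d2} give $\dist(\alpha^*(s),\bar\alpha)\le o(n^{2/3})+\zeta$ for $s\in[t-2T,t]$. Apply \eqref{eq:track} with $\Phi=\dist(\cdot,\bar\alpha)$, $z=0$ and $t_0=t-2T$. This gives
\begin{equation}\label{eq:d3}
\dist(\alpha(s),\bar\alpha)\le o(n^{2/3})+\zeta,\qquad s\in[t-T,t].
\end{equation}
Consequently
\[
Y(t):=\tilde Y(t)+\Psi^0+n^{2/3}u_t\psi-\Psi[\alpha(t)]\quad\text{satisfies}\quad|Y(t)|\le o(n^{2/3})+\zeta .
\]
It also follows that the intensity of label changes has conditional mean $o(n^{2/3})$ on $[t-T,t]$. Apply \eqref{eq:track} with $\Phi=r[\cdot]-r^0$, $z=\rho$ and $t_0=t-T$. The martingale term has $L^2$ norm $o(n^{1/3})$. Using \eqref{eq:r2} and $n^{1/3}|u_s^2-u_t^2|\le n^{-1/3}\zeta$, we get
\[
\Big\|r[\alpha(t)]-r^0-\rho(t)+n^{1/3}\frac{u_t^2}{2\kappa}\,\delta\Big\|_2=o(n^{1/3}).
\]

By the definition of $w$, $d(y\cdot N)=-n^{1/3}(u_t^2/(2\kappa)-\beta+\eta)\,dt-n^{2/3}dL$. Substituting \eqref{eq:split2} into \eqref{eq:label} therefore gives $Z=\tilde Q+Y+U$, where
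\[
dU=\big(-\eta n^{1/3}\delta+\varepsilon+R\big)dt-n^{2/3}\delta\,dL,\qquad\|\varepsilon(t)\|_2=o(n^{1/3}).
\]
Let $u_0=\eta n^{2/3}$. Since $\tilde Q\ge0$, on $\{U_i>u_0\}$ we have $R_i\le\mu_+(|Y|-u_0)^+$, and this bound has conditional norm $n^{-\infty}$. Lemma~\ref{lem:drift}, with $\theta=\eta n^{1/3}\delta_i$ and $T'=3T$, shows that the long-run mean of $(U_i-u_0)^+$ is $O(Tn^{1/3})=o(n^{2/3})$. Hence
\begin{equation}\label{eq:upper}
n^{-2/3}J_{\rm NP}\le\frac1{y_+}\limsup_{t\to\infty}\frac1t\int_0^t\E[w(s)-u_s]\,ds+m\eta+o(1).
\end{equation}

\medskip
\emph{Upper bound: the virtual cost.} Let $V'=f-\eta$. The function $V$ is bounded below on $[-K,\infty)$. It is nonincreasing on $(-\infty,-K]$, so reflection cannot increase it. On $[-K-1,\infty)$, $V''=f'$ is nonnegative, bounded and uniformly continuous.

The jump variance rate of $y\cdot M$ is at most $\sum_iy_i^2(\lambda_i^n+r_i[\alpha])$. By \eqref{eq:d3}, for $t\ge3T$ its excess over $\sigma^2n$ has mean $o(n)$. Taylor's formula and \eqref{eq:super} now bound $n^{1/3}$ times the mean drift of $V(w(t))$ by
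\[
\E\Big[(f-\eta)\Big(\frac{u^2}{2\kappa}-\beta+\eta\Big)+\frac{\sigma^2}2f'\Big]+o(1)\le\vartheta-\E[w-u]+\eta\,\E[f+\beta]+o(1).
\]
We have $f+\beta\le C_\vartheta(1+w-u)$, with $C_\vartheta$ independent of $\eta$ and $K$. As $V$ is bounded below, the $\limsup$ in \eqref{eq:upper} is at most $(\vartheta+C_\vartheta\eta+o(1))/(1-C_\vartheta\eta)$. Let $n\to\infty$, then $\eta\downarrow0$, then $\vartheta\downarrow\Lambda(\beta)$.
\end{proof}

\section{Conclusion}

Replacing the identical servers of a pool by servers with a continuous spread of rates changes the order of the optimal staffing and queueing costs. This happens however narrow the spread is, provided it stays fixed as $n$ grows. The square root gives way to $n^{3/7}$, or to $n^{1/3}$ with preemption. Without abandonment there is also a cube-root regime with its own one-dimensional limit, in which preemption has no asymptotic value.

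Several questions remain. We have not identified the limit of the optimal cost on the scale $n^{3/7}$. We do not know what non-idling policies can achieve, or how the exponents depend on the service law when it is not exponential. Our policies also use the individual rates, and it would be useful to know how quickly these can be learned to the accuracy required.

\end{document}
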